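# Large-data and global well-posedness for first-order nonlinear acoustics with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first-order Westervelt and Kuznetsov systems with memory damping of Lehner and Meliani, on a bounded domain with Dirichlet conditions. For kernels with a power singularity, we solve the full Kuznetsov system locally for arbitrarily large data in $H^{3/2+}$. For all completely positive kernels, we solve the Westervelt system locally for large compatible data, and we treat two further classes of Kuznetsov systems. In all these cases, if the kernels are completely monotone and non-constant, small solutions exist globally and decay. We also show that the boundary regularity asserted in the earlier local theorems cannot hold in general.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded $C^{4,1}$ domain. For $u=(p,v)\in\mathbb R^{1+d}$, consider

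$$A_0u_t+A(u)\nabla u-J*\Delta u=g,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0. \tag{1}$$

Here $A_0$ is a constant symmetric positive definite matrix, $J=\operatorname{diag}(J_0,\dots,J_d)$, and $*$ is convolution on $(0,t)$. We write $A(u)\nabla=\sum_jA_j(u)\partial_j$, where

$$A_j(u)=\begin{pmatrix}\vartheta v_j&q_1e_j^\top\\ q_2e_j&\kappa e_jv^\top\end{pmatrix},\qquad q_1=1+\alpha(x)+\lambda p,\quad q_2=1+\beta(x)+\mu p .$$

The parameters $\vartheta,\kappa,\lambda,\mu$ are real, and $\alpha,\beta\in H^4(\Omega)$. Thus $A(u)=A(0)+B(u)$ with $B$ linear. The Westervelt case is $\mu=\kappa=0$. The general case is of Kuznetsov type.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and put

$$H^s_D=H^s\cap H^1_0,\qquad L^qH^s=L^q(0,T;H^s(\Omega)),\qquad |u|_s=\|u\|_{L^2H^s}+\|u\|_{L^\infty H^s}.$$

### 1.1 Previous results

In the parabolic case $J=\delta_0$, Kaltenbacher and Lehner [KL] proved global existence for small data. Fractionally damped scalar models are studied in [KMN] (local existence) and [MS] (global existence for a third-order equation).

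For (1) with integrable kernels, the only work I know is that of Lehner and Meliani [LM]. Their Theorem 1.3 asserts local existence for the Westervelt system with completely monotone kernels and small data $u_0\in H^4$ satisfying $u_0=\Delta u_0=0$ on $\partial\Omega$. Their Theorem 1.4 relaxes smallness to $\|p_0\|_\infty<(1-\|\alpha\|_\infty)/(2\lambda)$ when the resolvent of the first kind of $J$ lies in some $L^q$, $q>1$. They indicate an extension to the Kuznetsov system for sums of exponentials. They leave open the Kuznetsov system with singular kernels and the extension to completely positive kernels.

These two theorems need a correction, which explains why our solution classes differ from theirs.

**Proposition 1.** *Let $J$ be integrable, $\|\beta\|_\infty<1$ and $g=0$. Let $u_0=(\varepsilon\varphi_1,0)$, where $\varepsilon\ne0$ and $\varphi_1>0$ is the first Dirichlet eigenfunction. Then for no $T>0$ does (1) have a solution $u\in H^1(0,T;H^3)$ with $u=\Delta u=0$ on $\partial\Omega$. Hence [LM, Theorems 1.3 and 1.4] fail as stated.*

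*Proof.* For such a solution, $u$, $u_t$ and $J*\Delta u$ have zero trace. The trace of the velocity equation is therefore $(1+\beta)\nabla p=0$. Since $u\in C([0,T];H^3)$, we get $\nabla\varphi_1=0$ on $\partial\Omega$. But $\int_{\partial\Omega}\partial_n\varphi_1=\int_\Omega\Delta\varphi_1<0$. ∎

The gap is in [LM, Appendix B]. There $\Delta$ is applied termwise to the eigenfunction expansion of a residual that need not vanish on $\partial\Omega$.

### 1.2 New results

From now on, all kernels are nonzero and belong to $L^1_{\rm loc}[0,\infty)$. A kernel is *completely positive* if its Laplace transform satisfies

$$\frac1{\hat J_i(z)}=b+az+\int_{(0,\infty)}(1-e^{-zs})\,\nu(ds), \tag{2}$$

with $a,b\ge0$, $\nu\ge0$ and $\int\min(1,s)\,\nu(ds)<\infty$; see [Pr, §4]. Every completely monotone (CM) kernel on $(0,\infty)$ satisfies (2), and its measure $\nu$ has a CM density [SSV, Theorem 7.3].

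We call a CM kernel

- *fractional* if $t^{1-\sigma_i}J_i(t)\to c_i\in(0,\infty)$ as $t\to0$, for some $\sigma_i\in(0,1)$;
- *regular* if $J_i'(0+)$ is finite.

The Abel, tempered Abel and Mittag-Leffler kernels of [LM] are fractional. Their exponential and polynomial kernels are regular.

**Theorem A (fractional kernels).** *Let $A_0$ and all parameters be arbitrary. Let each $J_i$ be fractional, put $\sigma=\max\sigma_i$, and let $\frac32<s<\frac12+\frac2{1+\sigma}$.*

1. *For every $u_0\in H^s_D$ and $g\in L^\infty_{\rm loc}([0,\infty);H^{1/2})$, problem (1) has a unique maximal solution
$$u\in C([0,T^*);H^s_D)\cap W^{1,1}_{\rm loc}([0,T^*);L^2).$$
For short times it depends locally Lipschitz continuously on the data. If $T^*<\infty$, then $\|u(t)\|_{H^s}$ is unbounded.*
2. *Take $T=\infty$. If $\delta=\|u_0\|_{H^s}+|g|_{1/2}$ and $\|(\alpha,\beta)\|_{H^4}$ are small, then $T^*=\infty$, $|u|_s\le C\delta$, and $\|u(t)\|_{H^s}\to0$ as $t\to\infty$.*

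For general completely positive kernels we assume one of the following.

- **(W)** $\kappa=0$, and $A_0$ is block diagonal with respect to $(p,v)$. The kernels may all be different.
- **(K1)** $A_0=\operatorname{diag}(a_p,a_vI)$, and the diagonal entries of $A_0^{-1}J$ coincide.
- **(K2)** $A_0=\operatorname{diag}(a_p,a_vI)$, all kernels are regular, and $J_1(0)=\dots=J_d(0)$.

The symmetrization in [LM] also requires $A_0$ to be block diagonal.

In cases (W) and (K1), the set of admissible states $(\alpha,\beta,p,v)$ is

$$\mathcal O=\{q_1>0,\ q_2>0,\ q_1q_2>\kappa\vartheta|v|^2\}.$$

In case (K2), $\mathcal O$ is the open subset of this set on which the form (7) below is positive definite. It contains all states with $q_1,q_2>0$ and $v=0$.

Let $g\in H^3((0,\infty)\times\Omega)$, and define

$$u_1=A_0^{-1}\big(g(0)-A(u_0)\nabla u_0\big),\qquad u_2=A_0^{-1}\big(g_t(0)-A(u_0)\nabla u_1-B(u_1)\nabla u_0\big).$$

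We assume one of the following conditions on the data.

- **(D1)** $u_0\in H^6\cap H^5_0$, $g(0)\in H^4\cap H^3_0$ and $g_t(0)\in H^3_D$.
- **(D2)** The kernels are regular, $u_0\in H^4$, $g(0)\in H^3$ and $g_t(0)\in H^2$. The functions $u_0$, $u_1$ and $\tilde u_2=u_2+A_0^{-1}J(0)\Delta u_0$ vanish on $\partial\Omega$.

The boundary conditions in (D2) are the usual compatibility conditions for $u,u_t,u_{tt}$ at $t=0$. Let $\delta$ be the sum of the $H^3$ norm of $g$ and the listed norms of $u_0,g(0),g_t(0)$.

**Theorem B (general kernels).** *Let the kernels be completely positive. Assume (W), (K1) or (K2), and assume (D1) or (D2).*

1. *If $(\alpha,\beta,u_0)(\overline\Omega)\subset\mathcal O$, then for some $T>0$ problem (1) has a solution
$$u\in L^\infty H^3_D\cap W^{1,\infty}H^2_D .$$
Any Lipschitz solution $u'$ with data $u_0',g'$ satisfies
$$\|u-u'\|_{L^\infty L^2}\le C\big(\|u_0-u_0'\|+\|g-g'\|_{L^1L^2}\big),$$
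where $C$ depends on $u'$ only through its Lipschitz norm. In particular, $u$ is unique.*
2. *If the kernels are CM and non-constant, and $\delta$ and $\|(\alpha,\beta)\|_{H^4}$ are small, then $u$ exists on $(0,\infty)$. Moreover $|u|_3+|u_t|_2\le C\delta$ on $(0,\infty)$, and $\|u(t)\|_{W^{1,\infty}}\to0$ as $t\to\infty$.*

These theorems go beyond the statements of [LM] in four ways.

- Small solutions are global and decay.
- The Kuznetsov system with singular kernels is solved. For fractional kernels, Theorem A admits every datum allowed in [LM], with no smallness or hyperbolicity condition for local existence.
- Completely positive kernels are allowed.
- Large data are allowed without any assumption on the resolvent. In case (W), the only size restriction is $q_1,q_2>0$.

The results have limits. Theorem B needs time regularity of $g$. When the kernels are neither all fractional nor all regular, it needs the smoother data (D1). We do not treat the Kuznetsov system with arbitrary unrelated kernels, and Section 7 shows that hyperbolicity can then fail at arbitrarily small states.

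## 2. Inequalities for the kernels

Functions of time are extended by zero to $t<0$.

For a regular kernel, $1/\hat J_i(z)=z/J_i(0)+O(1)$ as $z\to+\infty$. Hence $a=1/J_i(0)$ and $\nu$ is finite. Put $s_0=0$ in case (K2) and $s_0=1$ otherwise. For each component define

$$\mathsf k=a\delta_0+k(s)\,ds,\quad k(s)=\nu((s,s_0]),\qquad \mathsf Dw=bw+\int_{(s_0,\infty)}\big(w-w(\cdot-s)\big)\,\nu(ds),$$

with $k(s)=0$ for $s\ge s_0$. Both $\mathsf k*$ and $\mathsf D$ are convolutions with finite measures. They are therefore bounded on $L^q(0,T)$, uniformly in $T$. By (2),

$$w=J*y\quad\Longleftrightarrow\quad y=\partial_t(\mathsf k*w)+\mathsf Dw. \tag{3}$$

Part (a) below is a matrix-weighted form of a standard convexity inequality (see [Z]). Diagonal weights are used in [LM].

**Lemma 2.** *Let $T<\infty$, $y\in L^2(0,T;\mathbb R^{1+d})$, $w=J*y$ and $e=\sum_i\mathsf k_i*w_i^2$.*

*(a) Let $P(t)\ge cI>0$ be symmetric and Lipschitz, with $P_{il}=0$ whenever $J_i\ne J_l$. Then for a.e. $t$,*
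$$2\int_0^tPw\cdot\partial_t(\mathsf k*w)\ge c\,e(t)-C\|P_t\|_\infty\int_0^t|w|^2 .$$

*(b) For small $\tau$, we have $\int_{t-\tau}^t|w|^2\le m(\tau)\operatorname{ess\,sup}_{(0,t)}e$. Here $m$ depends only on $J$, and $m(\tau)\to0$ as $\tau\to0$.*

*(c) We have $\int_0^Tw_i\mathsf Dw_i\ge0$. If $J_i$ is CM and non-constant, then, with $R=e^{-t}*$ and $C$ independent of $T$,*
$$\int_0^T\big(|\mathsf Dw_i|^2+|w_i-Rw_i|^2\big)\le C\int_0^Tw_i\mathsf Dw_i .$$

*Proof.* (a) Working block by block, we may assume that all kernels coincide. By (3) and density, we may take $y\in C_c^\infty(0,T)$. Then

$$\partial_t(\mathsf k*w)=aw_t+\int_{(0,s_0]}\big(w-w(\cdot-s)\big)\,\nu(ds).$$

The inequality $2Pw\cdot(w-\tilde w)\ge Pw\cdot w-P\tilde w\cdot\tilde w$ gives

$$2Pw\cdot\partial_t(\mathsf k*w)\ge P:\partial_t\big(\mathsf k*(ww^\top)\big).$$

Integrate by parts in time. The claim follows because $\mathsf k*(ww^\top)$ is positive semidefinite and $\mathsf k$ is finite.

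(b) For a component with $a>0$, take $m(\tau)=\tau/a$. If $a=0$, then $\nu$ is infinite, because $\hat J_i(z)\to0$ as $z\to\infty$. So $k$ is nonincreasing with $k(0+)=\infty$, and we take $m(\tau)=1/k(\tau)$.

(c) The Fourier symbol of $\mathsf D$ has real part

$$b+\int_{(s_0,\infty)}(1-\cos\omega s)\,\nu(ds)\ge0 .$$

By Cauchy–Schwarz, this dominates a positive multiple of the squared modulus of the symbol. If $J_i$ is CM and non-constant, then $b>0$ or $\nu$ has a positive continuous density. The real part is then also at least $c\,\omega^2/(1+\omega^2)$. Apply Plancherel's theorem to $w_i1_{(0,T)}$ and use causality. ∎

## 3. The basic linear estimate

In Sections 3–5 we assume (W), (K1) or (K2). In the last two cases we multiply (1) by $A_0^{-1}$. This only rescales the pairs $(q_1,\vartheta)$ and $(q_2,\kappa)$, the kernels and $g$, so in those cases we take $A_0=I$. Repeated indices $j,l$ are summed.

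Let $\bar u$ be Lipschitz in $(t,x)$ and zero on $\partial\Omega$. Assume that $(\alpha,\beta,\bar u)$ takes values in a compact set $\mathcal K\subset\mathcal O$ and has $W^{1,\infty}$ norm at most $L$. Put

$$\mathcal Lu=\mathcal L_{\bar u}u=A_0u_t+A(\bar u)\nabla u-J*\Delta u .$$

All constants may depend on $\Omega,A_0,J$ and $\vartheta,\kappa,\lambda,\mu$.

**Proposition 3.** *Let $T<\infty$. Suppose that $u\in L^2H^1_0\cap W^{1,1}L^2$ solves $\mathcal Lu=f+J*\Delta h$, with $h\in L^2H^1_0$. Then*

$$|u|_0+|Ru|_1\le CN,\qquad N=\|u(0)\|+\|f\|_{L^1L^2+L^2L^2}+\|h\|_{L^2H^1}, \tag{4}$$

*with $C=C(\mathcal K,L,T)$. The constant depends only on $\mathcal K$ in each of the following situations:*

- **(L)** *$T\le T_0$, for a suitable $T_0=T_0(\mathcal K,L)\in(0,1]$;*
- **(G)** *the kernels are CM and non-constant, and $L\le L_0$, for a suitable $L_0=L_0(\mathcal K)\in(0,1]$.*

*Proof.* With all coefficients evaluated at $\bar u$, define

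$$S=\begin{pmatrix}q_2&\kappa v^\top\\ \kappa v&q_1I+\frac{\kappa(\kappa-\vartheta)}{q_2}vv^\top\end{pmatrix}.$$

For $\vartheta=\kappa$, this is the symmetrizer of [LM, §3.2]. Both off-diagonal blocks of $SA_j$ are given by the vector $q_1q_2e_j+\kappa^2v_jv$. The lower right block is $\kappa q_1(ve_j^\top+e_jv^\top)$ plus a multiple of $vv^\top$. Hence $SA_j$ is symmetric.

The Schur complement of $q_2$ in $S$ is $q_1I-\kappa\vartheta vv^\top/q_2$, so $S>0$ on $\mathcal O$. Let $S_*$ be the value of $S$ at the zero state. It is constant and diagonal, and $|S-S_*|+|\nabla_{t,x}S|\le CL$.

Put $\psi=J*(u+h)$ and $w=\nabla\psi$. By (3),

$$A_0u_t+A\nabla u-\Delta\psi=f,\qquad \nabla u=\partial_t(\mathsf k*w)+\mathsf Dw-\nabla h. \tag{5}$$

Define

$$E(t)=\operatorname*{ess\,sup}_{(0,t)}\Big(\|u\|^2+\sum_i\mathsf k_i*\|\nabla\psi_i\|^2\Big),$$

$$Z(t)^2=\int_0^t\big(\|u\|^2+\|w\|^2\big),\qquad \Pi(t)^2=\int_0^t(S_*w,\mathsf Dw).$$

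We first prove that, with $C=C(\mathcal K)$,

$$E+\Pi^2\le C(N^2+LZ^2+NZ). \tag{6}$$

**Step 1: proof of (6) in cases (W) and (K1).** Test the first equation of (5) with $Su$. Since $SA_0$ and $SA_j$ are symmetric,

$$\tfrac12\tfrac d{dt}(SA_0u,u)+(Sw,\nabla u)\le(f,Su)+CL\big(\|u\|^2+\|w\|^2\big).$$

Insert the second equation of (5) and integrate in time. Apply Lemma 2(a) with $P=S$ at each $x$. In the term containing $\mathsf D$, replace $S$ by $S_*$ at a cost of $CLZ^2$. The terms containing $f$ and $h$ are at most $CN(\|u\|_{L^\infty(0,t;L^2)}+Z)$. Young's inequality gives (6).

**Step 2: proof of (6) in case (K2).** Now $S$ need not commute with $G:=J(0)=\operatorname{diag}(c_p,c_vI)$. We compensate with a first-order multiplier. Put

$$M_j=\frac{\kappa(c_p-c_v)}{q_2}\begin{pmatrix}0&0\\0&e_jv^\top+ve_j^\top-v_jI\end{pmatrix},\qquad Q=GS+\kappa(c_p-c_v)\begin{pmatrix}0&0\\ v&\kappa vv^\top/q_2\end{pmatrix}.$$

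The matrices $M_j$, $GM_j$ and $Q$ are symmetric, and $M_j=0$ on $\partial\Omega$. The identity $(\xi v^\top+v\xi^\top-(v\cdot\xi)I)\xi=|\xi|^2v$ gives $\xi_j\xi_lM_jA_l=|\xi|^2(Q-GS)$. Therefore

$$M_jA_l=(Q-GS)\delta_{jl}+\Gamma_{jl},\qquad \Gamma_{jl}=-\Gamma_{lj}.$$

By the definition of $\mathcal O$, the quadratic form

$$u\cdot Su+2z_j\cdot M_ju+z_j\cdot Qz_j,\qquad u,z_1,\dots,z_d\in\mathbb R^{1+d}, \tag{7}$$

is uniformly positive definite on $\mathcal K$. Integrating it with $z_j=\partial_j\zeta$ defines an equivalent inner product $\langle\cdot,\cdot\rangle_t$ for pairs $V=(u,\zeta)$ in $\mathcal H=L^2\times H^1_0$.

On $\mathcal D=H^1_0\times H^2_D$, define $\mathcal A(t)V=(G\Delta\zeta-A\nabla u,\,u)$. Then

$$\langle\mathcal AV,V\rangle_t=(Su+M_j\partial_j\zeta,\ G\Delta\zeta-A_l\partial_lu)+(M_ju+Q\partial_j\zeta,\ \partial_ju).$$

We integrate by parts, and write $\equiv$ for equality up to $O(L)\|V\|_{\mathcal H}^2$.

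- $(Su,A_l\partial_lu)\equiv0$ and $(M_ju,\partial_ju)\equiv0$, by symmetry.
- $(M_j\partial_j\zeta,G\Delta\zeta)\equiv-(GM_j\partial_j\partial_l\zeta,\partial_l\zeta)\equiv0$, because $GM_j$ is symmetric and vanishes on $\partial\Omega$.
- $(Su,G\Delta\zeta)\equiv-(\partial_j\zeta,GS\partial_ju)$.
- $-(M_j\partial_j\zeta,A_l\partial_lu)\equiv-(\partial_j\zeta,(Q-GS)\partial_ju)$, because $\Gamma_{jl}=-\Gamma_{lj}$ and $u\in H_0^1$.

The last two expressions cancel $(Q\partial_j\zeta,\partial_ju)$. Hence

$$|\langle\mathcal AV,V\rangle_t|\le CL\|V\|_{\mathcal H}^2. \tag{8}$$

Now take $\zeta=G^{-1}\psi$. Then $V\in W^{1,1}\mathcal H$, and $V(t)\in\mathcal D$ for a.e. $t$ by (5). Moreover, $V_t=\mathcal AV+(f,\,h-\mathsf D\psi)$. Since $|M_j|+|QG^{-1}-S_*|\le CL$, we obtain

$$\tfrac12\tfrac d{dt}\langle V,V\rangle_t+(S_*w,\mathsf Dw)\le CL\big(\|V\|_{\mathcal H}^2+\|\mathsf Dw\|^2\big)+C\big(\|f\|+\|\nabla h\|\big)\|V\|_{\mathcal H}.$$

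As $\mathsf k=G^{-1}\delta_0$ in this case, integration gives (6).

**Step 3: finite times.** By (5),

$$R\nabla u=\mathsf k*(w-Rw)+R(\mathsf Dw-\nabla h). \tag{9}$$

By Cauchy–Schwarz, $\|\mathsf k*w\|_{L^\infty L^2}^2\le CE$. The left side of (4) is therefore at most $C(E^{1/2}+Z+N)$, and it suffices to bound $E$ and $Z$.

Lemma 2(b) gives

$$Z(t)^2\le Z(t-\tau)^2+(\tau+m(\tau))E(t).$$

For $\tau=\tau(\mathcal K,L)$ small, the last term is absorbed in (6). This proves the assertion in situation (L), with $T_0=\tau$. Iterating over intervals of length $\tau$ proves (4) for every finite $T$.

**Step 4: situation (G).** Put $Y^2=E(T)+\Pi(T)^2+N^2$. Lemma 2(c), (9) and Poincaré's inequality give

$$\|w-Rw\|_{L^2L^2}+\|Ru\|_{L^2H^1}\le CY .$$

Applying $R$ to the first equation of (5) gives

$$\Delta R\psi=A_0\big(u-Ru-e^{-t}u(0)\big)+R(A\nabla u-f).$$

Taking the $L^2H^{-1}$ norm, we find $\|Rw\|_{L^2L^2}\le C(\|u\|_{L^2L^2}+N)$. Hence $Z\le C(\|u\|_{L^2L^2}+Y)$.

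Next, test the same equation with $Ru$ and use $(Ru)_t=u-Ru$:

$$\int_0^T(A_0u,u)=(A_0u,Ru)(T)+\int_0^T\big[(A_0u+A\nabla u-f,Ru)+(w,\nabla Ru)\big].$$

Since $\|A\nabla u\|_{H^{-1}}\le C\|u\|$, the right side is at most $C(Y^2+YZ)$. Thus $Z^2\le C(Y^2+YZ)$, and so $Z\le CY$.

Now (6) gives $Y^2\le C(N^2+LY^2+NY)$. For small $L$, this yields $Y\le CN$. ∎

**Remark.** If $\alpha=\beta=0$ and $\bar u=0$, the matrices $A_j$ in (1) are symmetric, and we can use $S=I$. Proposition 3 then holds for every $A_0$, without (W), (K1) or (K2).

## 4. The linear problem in $H^3$

As in [DH], we differentiate in time only and recover spatial derivatives by elliptic regularity.

**Lemma 4.** *Let $T<\infty$, and assume in addition that $\bar u\in C^\infty([0,T];H^3_D)$. If $F\in C^\infty([0,T];H^1)$ vanishes near $t=0$, then $\mathcal Ly=F$ has a solution $y\in C^\infty([0,T];H^3_D)$ that vanishes near $t=0$.*

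*Proof.* We first show that for $F\in H^1(0,T;L^2)$ with $F(0)=0$, there is a solution with $y(0)=0$ and

$$\|y_t\|_{L^\infty(0,t;L^2)}+\|y\|_{L^\infty(0,t;H^1_0)}\le C\int_0^t\|F_t\|,\qquad t\le T. \tag{10}$$

In cases (W) and (K1), solve

$$\mathcal Lz-\varepsilon\Delta z+A_t\nabla(1*z)=F_t,\qquad z(0)=0,$$

in $H^1L^2\cap L^2H^2_D$. This is possible by maximal $L^2$ regularity for $A_0\partial_t-\varepsilon\Delta$, since the other terms are small perturbations in norms weighted by $e^{-\gamma t}$ with $\gamma$ large.

We have $\varepsilon(\Delta z,Sz)\le C\varepsilon L^2\|z\|^2$, so Steps 1 and 3 above apply uniformly for $\varepsilon\le1$. Put $y=1*z=Rz+1*Rz$. Estimate (4) and Gronwall's lemma give (10). Now let $\varepsilon\to0$ along a weak-∗ convergent subsequence.

In case (K2), $\mathcal A(t)-\gamma$ is dissipative for large $\gamma$, by (8). It is also surjective. Indeed, the resolvent equation reduces to an equation for the operator $\gamma^2+\gamma A\nabla-G\Delta:H^2_D\to L^2$, which has index zero and is injective by dissipativity. The inner products are Lipschitz in $t$, so $\mathcal A(t)$ is a stable family of generators.

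By Kato's theorem [Pa, Ch. 5, Theorem 4.8], a stable family with constant domain $\mathcal D$ and strongly $C^1$ dependence on $t$ generates an evolution system that is strongly continuous on $\mathcal H$ and on $\mathcal D$. Let $\Phi\in W^{1,1}\mathcal H$ with $\Phi(0)=0$. Subtracting $(\gamma-\mathcal A)^{-1}\Phi$ and using Duhamel's formula in $\mathcal D$, we solve $V_t=\mathcal AV+\Phi$, $V(0)=0$, with

$$\|V_t(t)\|_{\mathcal H}\le C\int_0^t\|\Phi_t\|_{\mathcal H}.$$

Picard iteration with $V=(y,\zeta)$ and $\Phi=(F,-\mathsf DG\zeta)$ now gives a solution. It satisfies $y=\zeta_t+\mathsf DG\zeta$, and hence $G\zeta=J*y$ and (10).

In all cases, write $\mathcal I=1*$. For $n\ge1$, estimate (10) and Picard iteration solve

$$\mathcal Lz=\partial_t^nF-\sum_{i=1}^n\binom ni(\partial_t^iA)\nabla \mathcal I^iz,\qquad z(0)=0 .$$

Then $\mathcal L\mathcal I^nz=F$, so $y=\mathcal I^nz$ by (4). Thus $y\in C^\infty([0,T];H^1_0)$, and $y$ vanishes near $t=0$ by (4). Finally, (3) gives

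$$\Delta y=\mathsf k*W_t+\mathsf DW,\qquad W:=J*\Delta y=A_0y_t+A\nabla y-F. \tag{11}$$

Two applications of elliptic regularity finish the proof. ∎

A singular kernel limits the time regularity of solutions at $t=0$. We therefore allow sources in which spatial regularity replaces one time derivative. Define the following spaces, with their natural norms:

$$\begin{aligned}
\mathcal F_0&=L^2H^1_0+L^1H^2_D,\\
\mathcal F_1&=\{f:\ |f|_0<\infty,\ f_t\in L^1L^2+L^2L^2\},\qquad \mathcal F=\mathcal F_0+\mathcal F_1,\\
\mathcal G&=\{F:\ |F|_1+|F_t|_1+\|F_{tt}\|_{\mathcal F}<\infty,\ F(0)=F_t(0)=0\},\\
\mathcal Y&=\{y:\ |y|_3+|y_t|_2+|y_{tt}|_1<\infty,\ y|_{\partial\Omega}=0,\ y(0)=y_t(0)=0\}.
\end{aligned}$$

Put $\epsilon_T=\min(1,\sqrt T)$. We use the product rules $H^2\cdot H^1\subset H^1$ and $H^2\cdot H^2\subset H^2$, together with

$$\|f\|_{L^2H^s}\le\epsilon_T|f|_s,\qquad |y|_2+|y_t|_1\le C\epsilon_T\|y\|_{\mathcal Y}\quad(y\in\mathcal Y). \tag{12}$$

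**Proposition 5.** *Assume (L) or (G), allowing $T=\infty$ in (G). Let $(\alpha,\beta,\bar u)$ take values in a compact subset of the interior of $\mathcal K$. There are $\eta_0,C_*>0$, depending only on $\mathcal K$, with the following property. If*

$$\eta:=\epsilon_T\big(\|(\alpha,\beta)\|_{H^4}+|\bar u|_3+|\bar u_t|_2\big)+\|\bar u_{tt}\|_{\mathcal F_0}\le\eta_0,$$

*then for each $F\in\mathcal G$ the equation $\mathcal Ly=F$ has a unique solution $y\in\mathcal Y$, and $\|y\|_{\mathcal Y}\le C_*\|F\|_{\mathcal G}$.*

*Proof.* **Reduction to smooth data.** Fix a finite $T'<T$ and a nonnegative mollifier $\rho_\varepsilon$ supported in $(0,\varepsilon)$. On $[0,T']$, replace $\bar u$ by $\int\rho_\varepsilon(s)\bar u(\cdot+s)\,ds$ and $F$ by $\rho_\varepsilon*F$. Mollify their decompositions in the sum spaces in the same way.

For small $\varepsilon$, the hypotheses on $\bar u$ are preserved. The norm of $F$ grows by at most a fixed factor, since an initial jump of $f\in\mathcal F_1$ contributes only $\rho_\varepsilon f(0)$, which is bounded in $L^1L^2$.

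By Lemma 4, weak-∗ compactness and the uniqueness given by (4), it suffices to prove the estimate when all functions are smooth in time, and all sources and solutions vanish near $t=0$.

**An $H^1$ estimate.** We claim that $\mathcal Lz=f$ implies

$$|z|_1+|J*\Delta z|_0\le C\|f\|_{\mathcal F}. \tag{13}$$

Here $f=f_1+f_2+f_3$ is a smooth decomposition in $L^2H^1_0+L^1H^2_D+\mathcal F_1$, and $\|f\|_{\mathcal F}$ stands for the sum of the three norms.

Put $\varphi=A_0^{-1}R(f_1+f_2)$ and $\tilde z=z-\varphi$. Then

$$|\varphi|_1+\|\varphi_t\|_{L^2H^1+L^1H^1}\le C\|f\|_{\mathcal F}.$$

Also $\mathcal L\tilde z=f_3+A_0\varphi-A\nabla\varphi+J*\Delta\varphi$. Differentiating in time gives

$$\mathcal L\tilde z_t=\partial_tf_3+A_0\varphi_t-A\nabla\varphi_t-A_t\nabla z+(J-RJ)*\Delta A_0^{-1}f_2+J*\Delta h,$$

where $h=A_0^{-1}(f_1-Rf_1)$.

The norm of $J-RJ$ in $L^1(0,T)$ is uniformly bounded. In situation (L) this is clear. In situation (G), monotonicity gives $\|J_i-J_i(\cdot-s)\|_{L^1(0,\infty)}\le2\int_0^sJ_i$, and we integrate this against $e^{-s}\,ds$.

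Apply (4) to $z$ and to $\tilde z_t$. Since $\|A_t\nabla z\|_{L^2L^2}\le C\eta|z|_1$, we get

$$|Rz|_1+|\tilde z_t|_0+|R\tilde z_t|_1\le C\big(\|f\|_{\mathcal F}+\eta|z|_1\big).$$

For small $\eta$, (13) now follows from the identities

$$z=Rz+R\tilde z_t+\varphi-R\varphi,\qquad J*\Delta z=A_0(\tilde z_t-\varphi)+A\nabla z-f_3 .$$

**The $H^3$ estimate.** Apply (13) to the three equations

$$\mathcal Ly=F,\qquad \mathcal Ly_t=F_t-B(\bar u_t)\nabla y,\qquad \mathcal Ly_{tt}=F_{tt}-2B(\bar u_t)\nabla y_t-B(\bar u_{tt})\nabla y .$$

The functions $F$ and $F_t$ are bounded in $\mathcal F_1$ by $C\|F\|_{\mathcal G}$. The terms containing $B$ vanish on $\partial\Omega$, because $\bar u$ does. By the product rules and (12), their $\mathcal F_0$ norms are at most $C\eta\|y\|_{\mathcal Y}$. Hence

$$\sum_{n=0}^2\big(|\partial_t^ny|_1+|\partial_t^nW|_0\big)\le C\big(\|F\|_{\mathcal G}+\eta\|y\|_{\mathcal Y}\big).$$

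By (11), its time derivative and elliptic regularity, $|y|_2+|y_t|_2$ obeys the same bound.

Using (11) once more, $|y|_3\le C(|W|_1+|W_t|_1)$. The formula for $W$ bounds this by

$$C\big(|y_{tt}|_1+|y_t|_2+|y|_2+\|F\|_{\mathcal G}\big)+C\big(\|\nabla A\|_\infty+|\bar u_t|_2\big)\big(|y|_2+|y_t|_1\big).$$

By (12), the last product is at most $C\eta\|y\|_{\mathcal Y}$. Thus $\|y\|_{\mathcal Y}\le C(\|F\|_{\mathcal G}+\eta\|y\|_{\mathcal Y})$, and we absorb the last term. ∎

## 5. Proof of Theorem B

### 5.1 Removing the initial data

We construct $U$, vanishing on $\partial\Omega$, such that $U(0)=u_0$, $U_t(0)=u_1$ and

$$[U]:=|U|_3+|U_t|_2+\|U_{tt}\|_{L^2H^2_D+L^1H^3_D}<\infty,\qquad F^0:=g-\mathcal L_UU\in\mathcal G. \tag{14}$$

We first work on $(0,1)$. Put $\Theta=A_0U_{tt}-J(t)\Delta u_0$. Then $F^0(0)=0$, and

$$\begin{aligned}
F^0_t&=g_t-\Theta-A(U)\nabla U_t-B(U_t)\nabla U+J*\Delta U_t,\\
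F^0_{tt}&=g_{tt}-2B(U_t)\nabla U_t-B(U_{tt})\nabla U\\
&\quad+\big\{J(t)\Delta u_1+J*\Delta U_{tt}-A(U)\nabla U_{tt}-\Theta_t\big\}.
\end{aligned}$$

In both constructions below, $[U]<\infty$, $U_t\in L^\infty H^3$, $\Theta\in C([0,1];H^1)$ and $\Theta(0)=A_0u_2$. It follows that $F^0_t(0)=0$ and $|F^0|_1+|F^0_t|_1<\infty$. Also $g_{tt}\in\mathcal F_1$, and the two $B$-terms in $F^0_{tt}$ lie in $\mathcal F_0$. Only the expression in braces remains to be checked.

*Under (D1)*, we have $u_1\in H^4\cap H^3_0$ and $u_2\in H^3_D$. Take

$$U=u_0+tu_1+\tfrac12t^2u_2+A_0^{-1}(1*1*J)(t)\,\Delta u_0 .$$

Then $U_{tt}=u_2+A_0^{-1}J(t)\Delta u_0$ and $\Theta=A_0u_2$. In the braces, the terms containing $u_2$ lie in $W^{1,1}L^2\subset\mathcal F_1$. The other terms lie in $L^1H^2_D$, because $J,J*J\in L^1(0,1)$ and $\Delta u_1$, $\nabla\Delta u_0$, $\Delta^2u_0$ belong to $H^2_D$.

*Under (D2)*, we have $u_1\in H^3_D$ and $\tilde u_2\in H^2_D$. Let $\Lambda=-\Delta$ with Dirichlet conditions, and take

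$$U=u_0+tu_1+\tfrac12t^2e^{-t\sqrt\Lambda}\,\tilde u_2 .$$

By the spectral theorem, the $n$-th time derivative of the last term is bounded in $D(\Lambda^{2-n/2})$ for $0\le n\le4$. A regular kernel belongs to $W^{2,1}(0,1)$. Hence every term in the braces lies in $W^{1,1}L^2$.

For the global statement we need (14) on $(0,\infty)$. The kernels are now CM, so $U$ is smooth for $t>0$ with values in $H^3_D$. Choose $\chi\in C_c^\infty[0,2)$ equal to $1$ on $[0,1]$, and $\chi_1\in C_c^\infty(1,2)$ with integral $1$. Replace $U$ by

$$\chi U-\chi_1\int_0^2\chi U\,dt .$$

The new $U$ is unchanged on $[0,1]$, is supported in $[0,2]$, and has time integral zero. Splitting the convolution at $t/2$ shows that $F^0-g$ is smooth for $t>0$ with values in $H^1$. For $t\ge3$,

$$(F^0-g)(t)=\int_0^2J'(t-s)\,\Delta(1*U)(s)\,ds .$$

Every derivative $J^{(n)}$ with $n\ge1$ belongs to $(L^1\cap L^\infty)(1,\infty)$. A partition of unity in time now gives (14) on $(0,\infty)$. If $\delta\le1$ and $\|(\alpha,\beta)\|_{H^4}\le1$, the same computations give

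$$[U]+\|F^0\|_{\mathcal G}\le C\delta. \tag{15}$$

### 5.2 The fixed point

We use the classical scheme of boundedness in a high norm and contraction in a low norm. Given $\bar y\in\mathcal Y$, let $y=\mathcal T\bar y$ solve

$$\mathcal L_{U+\bar y}\,y=F^0-B(\bar y)\nabla U .$$

A fixed point $y$ gives the solution $u=U+y$ of (1). The product rules and (12) give

$$\|B(\bar y)\nabla U\|_{\mathcal G}\le C\epsilon_T[U]\,\|\bar y\|_{\mathcal Y}.$$

Here all three terms of the second time derivative are estimated in $\mathcal F_0$.

Whenever Proposition 5 applies, we therefore have

$$\|\mathcal T\bar y\|_{\mathcal Y}\le C_*\|F^0\|_{\mathcal G}+C\epsilon_T[U]\,\|\bar y\|_{\mathcal Y}. \tag{16}$$

Two images $y,y'$ satisfy $\mathcal L_{U+\bar y}(y-y')=-B(\bar y-\bar y')\nabla(U+y')$. By (4),

$$|y-y'|_0\le C\epsilon_T\big([U]+\|y'\|_{\mathcal Y}\big)\,|\bar y-\bar y'|_0. \tag{17}$$

Closed balls of $\mathcal Y$ are complete for the norm $|\cdot|_0$, by weak-∗ compactness.

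*Local existence.* Let $\mathcal K\subset\mathcal O$ be a compact neighbourhood of $(\alpha,\beta,u_0)(\overline\Omega)$. Take the ball of radius $2C_*\|F^0\|_{\mathcal G(0,1)}$. On this ball, $\bar u=U+\bar y$ has $|\bar u|_3+|\bar u_t|_2$ bounded independently of $T\le1$, so $L$ can be fixed.

As $T\to0$, both $\eta$ and $\|\bar u-u_0\|_\infty$ tend to zero, uniformly on the ball. Thus Proposition 5 applies in situation (L) for small $T$. By (16) and (17), $\mathcal T$ is a contraction of the ball once $T$ is small enough.

*Global existence.* Let $\mathcal K$ be a small closed ball about the zero state. Take $T=\infty$ and the ball of radius $2C_*\|F^0\|_{\mathcal G}$ in $\mathcal Y$. By (15), both $L$ and $\eta$ are $O(\delta+\|(\alpha,\beta)\|_{H^4})$. So Proposition 5 applies in situation (G), and (16) and (17) again give a contraction.

This yields $|u|_3+|u_t|_2\le C\delta$. In particular $u\in H^1(0,\infty;H^2)$, so $\|u(t)\|_{H^2}\to0$. Interpolation with the $H^3$ bound gives decay in $W^{1,\infty}$.

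*Stability and uniqueness.* We have $\mathcal L_u(u-u')=g-g'-B(u-u')\nabla u'$. Apply (4) on $(0,t)$ and Gronwall's lemma. ∎

## 6. Proof of Theorem A

Here the memory term is smoothing, and we use analytic resolvent families as in [Pr, §2].

Put $\mathbb H^r=D(\Lambda^{r/2})$. Then $\mathbb H^r=H^r$ for $0\le r<\frac12$, and $\mathbb H^r=H^r_D$ for $1\le r<\frac52$; this follows from [Fu] and elliptic regularity. Choose $r\in(0,\frac12)$ such that

$$\theta:=\frac{s-r}2<\frac1{1+\sigma}.$$

Note that $r+1<s$ and $H^s\cdot H^r\subset H^r$.

**Step 1: smoothing.** By Bernstein's theorem, $\hat J_i(z)=\int(z+\tau)^{-1}m_i(d\tau)$ for a positive measure $m_i$ on $[0,\infty)$. So $\hat J_i$ is holomorphic off $(-\infty,0]$, and $|\hat J_i(z)|\le C\hat J_i(|z|)$ on each sector $|\arg z|\le\phi<\pi$.

As $z\to+\infty$, we have $z^{\sigma_i}\hat J_i(z)\to c_i\Gamma(\sigma_i)$. Vitali's theorem, applied to the dilates of this function, extends the limit uniformly to each such sector.

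Fix $\phi\in(\frac\pi2,\frac\pi{1+\sigma})$. For large $z$ with $|\arg z|\le\phi$, the numbers $z,\hat J_0(z),\dots,\hat J_d(z)$ lie in a sector of fixed opening less than $\pi$. For each eigenvalue $\ell$ of $\Lambda$, a numerical range estimate therefore gives

$$|\hat{\mathcal E}_\ell(z)|\le\frac C{|z|+\ell|z|^{-\sigma}},\qquad \hat{\mathcal E}_\ell(z):=\big(zA_0+\ell\hat J(z)\big)^{-1}.$$

In that region it follows that

$$|\hat{\mathcal E}_\ell|\le\frac C{|z|},\qquad \ell^\theta|\hat{\mathcal E}_\ell|\le C|z|^{\theta(1+\sigma)-1},\qquad |z\hat{\mathcal E}_\ell-A_0^{-1}|\le C\min\Big(1,\frac\ell{|z|}\Big). \tag{18}$$

The inverse transform $\mathcal E_\ell$ solves $A_0\mathcal E_\ell'+\ell J*\mathcal E_\ell=0$ with $\mathcal E_\ell(0)=A_0^{-1}$. Let $\mathcal E(t)$ act as $\mathcal E_\ell(t)$ on each eigenspace. Inverting along a Hankel contour in the sector $|\arg(z-\gamma)|\le\phi$, with $\gamma$ large, we obtain

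$$\|\mathcal E(t)\|_{\mathbb H^s\to\mathbb H^s}+t^{\theta(1+\sigma)}\|\mathcal E(t)\|_{\mathbb H^r\to\mathbb H^s}+t^{1-r/2}\|\mathcal E'(t)\|_{\mathbb H^r\to L^2}\le Ce^{\gamma t}. \tag{19}$$

By dominated convergence, $\mathcal E$ is strongly continuous on $\mathbb H^s$.

**Step 2: local existence.** Projecting onto eigenspaces shows that, for $u\in C([0,T];\mathbb H^s)$, problem (1) is equivalent to

$$u=\mathcal E(t)A_0u_0+\mathcal E*F,\qquad F=g-A(u)\nabla u. \tag{20}$$

The map $u\mapsto A(u)\nabla u$ is Lipschitz from bounded subsets of $\mathbb H^s$ to $\mathbb H^r$. Since $\theta(1+\sigma)<1$, the right side of (20) is a contraction on a ball of $C([0,T];\mathbb H^s)$ for small $T$. This gives existence, uniqueness and Lipschitz dependence. The last bound in (19) gives $u_t\in L^1L^2$.

If $u$ stays bounded in $H^s$ up to a finite time, (20) extends it continuously to that time. The contraction then restarts, with the past integral as a continuous inhomogeneity. This proves part 1.

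**Step 3: global existence.** Write $\mathcal E=\mathcal E^1+\mathcal E^2$, where $\mathcal E^1=e^{-(\gamma+1)t}\mathcal E$. For $\operatorname{Re}z>0$, the symbol $\hat{\mathcal E}^2_\ell(z)=\hat{\mathcal E}_\ell(z)-\hat{\mathcal E}_\ell(z+\gamma+1)$ satisfies

$$|\hat{\mathcal E}^2_\ell(z)|\le C(1+|z|)^{-2},\qquad \ell^\theta|\hat{\mathcal E}^2_\ell(z)|\le C(1+|z|)^{-1}.$$

For large $|z|$, this follows from (18) and Cauchy's derivative estimate on discs of radius $c|z|$. For $|z|\le\rho$, we have

$$\operatorname{Re}\hat J_i(z)\ge\int\frac{\tau}{(\rho+\tau)^{2}}\,m_i(d\tau)>0,$$

and hence $|\hat{\mathcal E}_\ell(z)|\le C/\ell$, which suffices.

By the Paley–Wiener theorem, the contribution of $\mathcal E^2$ to (20) is bounded in $H^1(0,\infty;\mathbb H^s)$ by $C(\|u_0\|_{H^s}+\|F\|_{L^2H^r})$. The contribution of $\mathcal E^1$ is controlled by (19) and Young's inequality. Thus, uniformly for $T<T^*$,

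$$|u|_s\le C\big(\|u_0\|_{H^s}+|F|_r\big)\le C\big(\delta+|u|_{r+1}+|u|_s^2\big).$$

Since $r+1<s$, interpolation and absorption replace $|u|_{r+1}$ by $|u|_0$.

To bound $|u|_0$, move the terms containing $\alpha$, $\beta$ and $B(u)$ to the right side of (1). Proposition 3 in situation (G), with the remark after it, gives

$$|u|_0\le C\big(\delta+\|(\alpha,\beta)\|_\infty|u|_s+|u|_s^2\big).$$

For small $\alpha,\beta$, we conclude that $|u|_s\le C(\delta+|u|_s^2)$. The left side is continuous in $T$ and tends to $\|u_0\|_{H^s}$ as $T\to0$. For small $\delta$ it therefore stays below $2C\delta$, and $T^*=\infty$.

It remains to prove decay. The $\mathcal E^2$ part of $u$ lies in $H^1(0,\infty;\mathbb H^s)$, so it tends to zero. The term $\mathcal E^1(t)A_0u_0$ decays exponentially. Finally, for large finite $q$, the norm $\|\mathcal E^1*F\|_{H^s}$ is dominated by the convolution of an $L^{q'}$ function with an $L^q$ function. It too tends to zero. ∎

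## 7. Failure of hyperbolicity for unrelated kernels

For regular kernels and $A_0=I$, differentiating (1) in time gives a second-order system with characteristic polynomial

$$\det\big(\tau^2I+\tau\xi_jA_j-|\xi|^2J(0)\big).$$

Take $d=2$, $\kappa\neq0$ and $J(t)=e^{-t}\operatorname{diag}(2,2,4)$. Freeze the state at $q_1=q_2=1$, $v=(0,\varepsilon)$. For $|\xi|=1$, put

$$P_0=\tau^2+\vartheta\varepsilon\xi_2\tau-2,\qquad P_1=\tau^2-2,\qquad P_2=\tau^2-4 .$$

The determinant equals

$$P_2(P_0P_1-\tau^2\xi_1^2)+\kappa\varepsilon\xi_2\tau P_0P_1-\tau^2\xi_2^2P_1 .$$

With $\xi_2=\kappa\varepsilon/2$ and $\tau=2+\varepsilon x$, this is $\varepsilon^2(48x^2+2\kappa^2)+O(\varepsilon^3)$, locally uniformly in $x\in\mathbb C$. By Rouché's theorem, there are non-real roots for every small $\varepsilon\ne0$.

So if the condition $J_1(0)=\dots=J_d(0)$ is dropped from (K2), the Kuznetsov system can fail to be hyperbolic at arbitrarily small states, even for exponential kernels.
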